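\documentclass[11pt]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}

\begin{document}

\title{A quantum anomaly that switches on gravity and tilts the primordial spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been suggested that matter was blind to the cosmic expansion in an early two-dimensional, conformally invariant phase, and that a quantum anomaly might be what breaks this invariance. We construct a theory in which the symmetry is broken in just this way, and solve it for a large number of fields. The classical action has no dimensionful parameter and, interactions included, does not see the scale factor. The anomaly supplies the only coupling to the expansion. In the vacuum it generates a speed of light and makes the spectral dimension run from 2 to 4, without ghosts or tachyons. In the early Universe it produces a departure from scale invariance, which we compute for a general expansion history. For any constant equation of state $-1<w<1$ the tilt is red, its running obeys $\alpha_s<-2(1-n_s)^2$, and the running of the running is fixed by $n_s$ and $\alpha_s$ with no free parameter.
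\end{abstract}

\maketitle

Where does a universe without scales get its first scale? The strong interactions offer one answer. A classical theory may contain no dimensionful parameter and yet be impossible to quantize without one, so that the proton owes most of its mass to an anomaly. Could the sensitivity of matter to the cosmic expansion have the same origin? And would the sky keep a record of it?

The question comes from quantum gravity, where several approaches find a spectral dimension close to 2 in the ultraviolet (UV) \cite{CDT,AS,Horava}. The usual proxy for this behaviour is the modified dispersion relation (MDR) of Ho\v{r}ava-Lifshitz (H-L) theory,
\be\label{mdr}
E^2=p^2\left(1+(\lambda p)^4\right),
\ee
whose vacuum fluctuations are scale-invariant without inflation \cite{Magueijo,Mukohyama}. Amelino-Camelia, Arzano, Gubitosi and Magueijo \cite{source} stressed that two dimensions, scale invariance and the decoupling of the fluctuations from the expansion come together (see also \cite{rainbow,vacuum}). They proposed that gravity is switched on by whatever breaks this conformal invariance, and asked whether an anomaly could be responsible. Their calculation, however, concerns a free field, with the symmetry broken by a $p^2$ term put in by hand. The tilt of the spectrum has been obtained in the same spirit: from a non-integer exponent or a tailored logarithmic transient \cite{sky}, from lower-order terms in the MDR \cite{Yamamoto}, or from a postulated running of Newton's constant \cite{Brighenti}. That loops should tilt the H-L spectrum was anticipated in \cite{Kiritsis,Izumi}, where the sign and size of the effect were left open. Logarithmic violations of conformal invariance have also been invoked in rather different, Lorentz-invariant settings \cite{Osipov,Turok}.

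In this essay we derive both the $p^2$ term and the tilt from an anomaly. We exhibit a theory of one scalar and $N$ fermions, with no dimensionful parameter, for which three things hold at $N=\infty$: i) on every spatially flat FRW background the scale factor enters only through one local anomalous term; ii) the vacuum is stable and contains a dynamically generated speed of light, with a spectral dimension running from 2 to 4; iii) the primordial spectrum acquires a calculable tilt, which is red and satisfies two consistency relations for any constant $-1<w<1$. The first two statements are exact in the couplings. The third is obtained in an expansion in the inverse of a large logarithm. As in \cite{source}, the metric is a given background, and ``gravity'' means the coupling of the fields to it.

Our main ingredient is the four-fermion model of Dhar, Mandal and Wadia \cite{DMW} (see also \cite{Anselmi,DMN}). They showed that with H-L scaling it is asymptotically free and generates a mass, like the Gross-Neveu model in two dimensions \cite{GN}. Induced two-derivative terms are known in such theories for composite bosons \cite{DMN,Das}, and for scalars whose potential already contains a scale \cite{Liouville}. What we add is a pair of marginal couplings to the field that carries the cosmological perturbations, and the solution of the resulting theory in an expanding universe.

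Let $ds^2=-dt^2+a^2d{\bf x}^2$ and $H=\dot a/a$, and give time the dimension of a length cubed. Let $\Gamma_1,\dots,\Gamma_5$ be anticommuting Hermitian $4\times4$ matrices that square to one, with $\bm\Gamma=(\Gamma_1,\Gamma_2,\Gamma_3)$ and ${\bf q}=-i\nabla$. The action is
\bea
S&=&\int dt\,d^3x\,a^3\Big\{\frac12\dot\phi^2-\frac{u^2}{2a^6}(\nabla\nabla^2\phi)^2+g\sqrt N\,\rho\,\dot\phi-\frac{\kappa}{2Na^3}(\nabla\phi)^2\,{\cal O}\nonumber\\
&&+\,\psi^\dagger\Big[i\Big(\partial_t+\frac32H\Big)-\frac{q^2\,\bm\Gamma\cdot{\bf q}}{a^3}-\Gamma_4\sigma-\Gamma_5\rho\Big]\psi-\frac{N\sigma^2}{2G_\sigma}-\frac{N\rho^2}{2G_\rho}\Big\}.\label{action}
\eea
A sum over the $N$ species is understood. The operator ${\cal O}$ is the Hermitian part of $\psi^\dagger\bm\Gamma\cdot{\bf q}\,\psi$, and $\sigma$ and $\rho$ are auxiliary fields for attractive scalar and pseudoscalar four-fermion interactions. The field $\phi$ is a pseudoscalar with a shift symmetry. The couplings $u,g,\kappa,G_\sigma,G_\rho$ are positive and dimensionless, and we take $G_\rho<G_\sigma$.

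Classically this theory does not know that the Universe expands. Following the treatment of the H-L scalar in \cite{Mukohyama,Izumi}, introduce
\be\label{weyl}
d\tau=\frac{dt}{a^3},\qquad \psi=a^{-3/2}\tilde\psi,\qquad (\sigma,\rho)=a^{-3}(\tilde\sigma,\tilde\rho).
\ee
The volume element becomes $a^6d\tau\,d^3x$, the term in $H$ cancels, and every other term in braces acquires a factor $a^{-6}$. Thus (\ref{action}) becomes its own Minkowski version for every $a(t)$. The decoupling found in \cite{source} holds here for the full nonlinear theory. From now on we use the variables (\ref{weyl}), drop the tildes, and denote $d/d\tau$ by a prime.

Quantization spoils the symmetry, because the regulator must be placed at a fixed {\it physical} momentum $\Lambda$, that is at $q=a\Lambda$. As usual for a classically scale-invariant theory, we subtract power divergences. Here this means dropping the field-independent vacuum energy and normal ordering ${\cal O}$ with respect to the massless fermion vacuum.

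At large $N$, with $\phi$ of order one, the fields $\sigma$ and $\rho$ fluctuate by $O(N^{-1/2})$ about a saddle point. A fermion loop with $n$ vertices $\kappa$ and $j$ such fluctuations is of order $N^{1-n-j/2}$. Hence the action for the fluctuations is quadratic, and the $\kappa$ term acts only through the expectation value of ${\cal O}$.

Now consider the divergences of the fermion determinant. Terms linear in $\sigma$ or $\rho$ have vanishing Dirac trace. Since each of these fields has dimension 3 and marginal operators have dimension 6, only $\sigma^2$ and $\rho^2$ can have divergent coefficients, and the normal ordered $\langle{\cal O}\rangle$, of dimension 4, is finite. The coefficients can be read off from constant fields, for which each species has two filled levels of energy $-\sqrt{q^6+\sigma^2+\rho^2}$. The modes between a large fixed comoving momentum $Q$ and the cutoff contribute to the Lagrangian
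\be
2N\int_{Q<q<a\Lambda}\frac{d^3q}{(2\pi)^3}\,\frac{\sigma^2+\rho^2}{2q^3}=\frac{N}{2\pi^2}(\sigma^2+\rho^2)\ln\frac{a\Lambda}{Q}.
\ee
The dependence on $\Lambda$ is absorbed by writing the bare couplings as
\be\label{bare}
\frac1{G_\sigma}=2\int_{q<\Lambda}\frac{d^3q}{(2\pi)^3}\frac1{\sqrt{q^6+m^2}}\simeq\frac1{3\pi^2}\ln\frac{2\Lambda^3}{m},\qquad
\frac1{G_\rho}=\frac1{G_\sigma}+\frac{b}{3\pi^2},
\ee
and holding $m$ and $b>0$ fixed as $\Lambda\to\infty$. Both couplings are asymptotically free, and one of them has been traded for a frequency $m$, as in \cite{DMW}. The dependence on $a$ cannot be absorbed. All convergent terms forget the cutoff, so the effective action is
\be\label{anomaly}
S_{\rm eff}[a]=S_{\rm eff}[a=1]+\frac{N}{2\pi^2}\int d\tau\,d^3x\,(\sigma^2+\rho^2)\ln a(\tau).
\ee
This is our first result. The anomaly is the entire coupling of the theory to the expansion, and its effect is to replace $m$ by $a^3m$.

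To see what the anomaly does at low energies, set $a=1$ and look for the vacuum. The scalar contributes $\frac12(\pi_\phi-g\sqrt N\rho)^2+\frac12u^2(\nabla\nabla^2\phi)^2\ge0$ to the energy density. In arbitrary static fields $\sigma({\bf x})$ and $\rho({\bf x})$ the fermions have ground state energy $-\frac N2{\rm Tr}|h|$, where $h=q^2\bm\Gamma\cdot{\bf q}+\Gamma_4\sigma+\Gamma_5\rho$ is restricted to $q<\Lambda$. With $\omega=\sqrt{q^6+m^2}$, the Cauchy-Schwarz inequality gives ${\rm Tr}|h|\le\frac12{\rm Tr}(\omega+\omega^{-1}h^2)$. The cross terms in $h^2$ are traceless, and dropping the restriction between the two factors of $h$ can only increase the bound. The fermions and auxiliary fields therefore have an energy of at least
\be
N\int d^3x\left[\frac{\sigma^2}{2G_\sigma}+\frac{\rho^2}{2G_\rho}-\int_{q<\Lambda}\frac{d^3q}{(2\pi)^3}\left(\omega+\frac{q^6+\sigma^2+\rho^2}{\omega}\right)\right]
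={\rm const}+\frac{Nb}{6\pi^2}\int d^3x\,\rho^2,
\ee
where we used (\ref{bare}). The bound is saturated by $\sigma=\pm m$, $\rho=0$. This homogeneous condensate is thus a global minimum.

In the condensate the operator ${\cal O}$ no longer vanishes. Each filled level contributes $-q^4/\omega$ to it, compared with $-q$ in the massless vacuum. The $\kappa$ term then becomes $-\frac12c^2(\nabla\phi)^2$, with
\be\label{c}
c^2=2\kappa\int\frac{d^3q}{(2\pi)^3}\,q\left(1-\frac{q^3}{\omega}\right)
=\frac{\kappa\, m^{4/3}}{4\pi^2}\int_0^\infty\frac{x^{4/3}\,dx}{(1+x^2)^{3/2}}
=\frac{B(7/6,1/3)}{8\pi^2}\,\kappa\,m^{4/3}.
\ee
Here we set $x=q^3/m$ and integrated by parts, and $B$ is Euler's beta function. A speed of light has appeared. It is finite and real, and it vanishes to all orders in $G_\sigma$, since $m\simeq2\Lambda^3e^{-3\pi^2/G_\sigma}$.

The coupling $g$ mixes $\phi$ with $\rho$. Write the Euclidean quadratic action of $\rho$ as $\frac{N}{6\pi^2}K(E,p)|\rho|^2$, so that $K=3\pi^2(G_\rho^{-1}-\Pi)$, where $\Pi$ is the fermion bubble per species. About a constant $\sigma$, define
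\be
{\bf q}_{1,2}={\bf q}\pm\frac{\bf p}2,\quad {\bf d}_j=q_j^2{\bf q}_j,\quad \omega_j=\sqrt{q_j^6+\sigma^2},\quad \Sigma=\omega_1+\omega_2,\quad D=|{\bf d}_1-{\bf d}_2|.
\ee
Let $P_\pm$ be the projectors on positive and negative energies. Since $\Gamma_5P_-\Gamma_5=P_+$, the squared matrix element for creating a pair, summed over spins, is
\be
{\rm tr}\,P_+({\bf q}_1)P_+({\bf q}_2)=1+\frac{{\bf d}_1\cdot{\bf d}_2+\sigma^2}{\omega_1\omega_2}=\frac{\Sigma^2-D^2}{2\omega_1\omega_2}.
\ee
Second-order perturbation theory weights this by $2\Sigma/(E^2+\Sigma^2)$, giving
\be\label{bubble}
\Pi=\int_{q<\Lambda}\frac{d^3q}{(2\pi)^3}\,\frac{\Sigma}{\omega_1\omega_2}\,\frac{\Sigma^2-D^2}{E^2+\Sigma^2}.
\ee
For $\sigma=m$, a shift of the logarithmically divergent integral in (\ref{bare}) shows that $G_\sigma^{-1}$ is the same integral without the last factor. Therefore
\be\label{K}
K(E,p)=b+3\pi^2\int\frac{d^3q}{(2\pi)^3}\,\frac{\Sigma}{\omega_1\omega_2}\,\frac{E^2+D^2}{E^2+\Sigma^2},
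\ee
which is convergent and never smaller than $b$. The Euclidean mixing term is $-ig\sqrt N\rho\,\phi'$. Integrating out $\rho$, we find the exact inverse propagator of $\phi$:
\be\label{prop}
{\cal D}(E,p)=E^2\left(1+\frac{A}{K(E,p)}\right)+c^2p^2+u^2p^6,\qquad A=3\pi^2g^2.
\ee

This propagator is healthy. Put $z=E^2$ with ${\rm Im}\,z>0$. Because $D<\Sigma$, the argument of $(z+D^2)/(z+\Sigma^2)$ lies between $0$ and $\arg z$. The same is then true of the positive combination $K$, and hence of $z/K$. It follows that ${\rm Im}\,{\cal D}\ge{\rm Im}\,z>0$, while ${\cal D}>0$ for real $z>0$. By the Herglotz representation theorem, $1/{\cal D}=\int_0^\infty d\mu(y)/(z+y)$ with a positive measure $\mu$, so there are no ghosts, tachyons or complex poles. Fluctuations of $\sigma$ do not mix with those of $\rho$, as the relevant trace vanishes. Their kernel is (\ref{K}) with $b$ removed and $D^2$ replaced by $D^2+4m^2\le\Sigma^2$, and is healthy for the same reason.

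We may now compute the spectral dimension, defined as in \cite{SVW,sky} by
\be
d_S(s)=-2\frac{d}{d\ln s}\ln\int dE\,d^3p\;e^{-s{\cal D}}=2\,\frac{\int dE\,d^3p\;s{\cal D}\,e^{-s{\cal D}}}{\int dE\,d^3p\;e^{-s{\cal D}}}.
\ee
For $s\to0$, put $E=s^{-1/2}\bar E$ and $p=s^{-1/6}\bar p$. In $K$ this amounts to sending $m\to0$ at fixed $\bar E$ and $\bar p$. Then $K\to\infty$, because the positive integrand in (\ref{K}) develops a singularity $1/q_1^3$. Thus $s{\cal D}$ tends to $\bar E^2+u^2\bar p^6$, which also bounds it from below. For $s\to\infty$, put $(E,p)=s^{-1/2}(\bar E,\bar p)$. Now $K\to b$, and $s{\cal D}$ tends to $(1+A/b)\bar E^2+c^2\bar p^2$ while staying above $\bar E^2+c^2\bar p^2$. Dominated convergence applies in both cases, and gives
\be
d_S(0)=2\left(\frac12+\frac36\right)=2,\qquad d_S(\infty)=2\left(\frac12+\frac32\right)=4 .
\ee
This completes our second result. Its meaning is clearest when $H$, the physical frequency and $p^3$ are all small compared with $m$, so that $K\simeq b$. Restoring the scale factor by $m\to a^3m$ and passing to conformal time $\eta$, the action for the comoving mode ${\bf k}$ is
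\be
S_2=\frac12\int d\eta\,a^2\left[\left(1+\frac Ab\right)|\partial_\eta\phi_k|^2-\left(c^2k^2+\frac{u^2k^6}{a^4}\right)|\phi_k|^2\right].
\ee
Up to a choice of units this is the action assumed in \cite{source}, with the MDR (\ref{mdr}) and $\lambda^2=u/c$. For $\kappa\ll1$ the crossover $p\sim1/\lambda$ lies inside its range of validity. The term that couples the field to the expansion is now an output of the theory.

We turn to the early Universe, where $H\gg m$. By (\ref{anomaly}), the configuration $\sigma=\rho=0$ is an exact saddle point for any $a(t)$. In it the fermions stay in their conformal vacuum, so $\langle{\cal O}\rangle=0$ and $c=0$. The anomaly nevertheless reaches $\phi$ through the fluctuations of $\rho$. At $\sigma=0$, Eqs.~(\ref{bare}), (\ref{anomaly}) and (\ref{bubble}) give the kernel
\be\label{Kearly}
\hat K=b+\ln\frac{k^3}{a^3(\tau)\,m}+F\!\left(\frac E{k^3}\right),\qquad
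F\!\left(\frac E{k^3}\right)=\lim_{\Lambda\to\infty}\left[\ln\frac{2\Lambda^3}{k^3}-3\pi^2\,\Pi(E,k)\big|_{\sigma=0}\right].
\ee
The logarithm acts by multiplication in $\tau$ and $F$ by convolution. The function $F$ contains no parameters. It is even and continuous, since $\Sigma\ge k^3/4$. For $|E|\gg k^3$ one has $3\pi^2\Pi\to\ln(2\Lambda^3/|E|)$, so that $F(x)\simeq\ln|x|$ at large $|x|$. The kernel of $\sigma$ is the same without $b$. These kernels can vanish only at physical frequencies of order $m$ or below. That is the instability towards the condensate, which needs a time of order $1/m$ to develop.

Integrating out $\rho$ on the in-in time contour leaves the Gaussian action
\be\label{Searly}
S_2=\frac12\int d\tau\left[\phi_k'^{\,*}\left(1+A\hat K^{-1}\right)\phi_k'-u^2k^6|\phi_k|^2\right].
\ee
Let $\tau=0$ be the time at which the spectrum is read off, still with $H\gg m$. We allow any background for which $\tau$ extends to $-\infty$, so that the modes start inside the horizon, and for which the derivatives of $\ln a$ with respect to $\ln|\tau|$ are bounded. Around horizon exit $\hat K$ is large, of order $b+\ln(H/m)$. We therefore write $\hat K=L+\hat K_1$, where $L$ is a large constant to be chosen below and $\hat K_1$ is of order one near exit. Then
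\be
1+A\hat K^{-1}=Z+\delta Z,\qquad Z=1+\frac AL,\qquad \delta Z=-\frac{A}{L^2}\hat K_1+\frac{A}{L^3}\hat K_1^2-\dots
\ee
Since $A/(LZ)<1$, the $n$th term of $\delta Z/Z$ is of order $L^{-n}$ however large $A$ is. Away from exit $\hat K_1$ grows only logarithmically, so each order is finite with the usual vacuum $i\epsilon$ prescription. The expansion is asymptotic and has the same status as the slow-roll expansion, from which we borrow the method \cite{Stewart}.

At zeroth order the vacuum mode and the spectrum ${\cal P}=k^3\langle|\phi_k|^2\rangle/2\pi^2$ are
\be
v(\tau)=\frac{e^{-i\Omega\tau}}{\sqrt{2Z\Omega}},\qquad \Omega=\frac{uk^3}{\sqrt Z},\qquad {\cal P}=\frac1{4\pi^2u\sqrt Z}.
\ee
At first order the two parts of $\hat K_1$ contribute additively. A perturbation $\delta Z(\tau)$ that is local in time has interaction Hamiltonian density $-\frac12\delta Z\,\phi'^2$, and gives
\be\label{w1}
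\frac{\delta{\cal P}}{\cal P}=\frac2{|v|^2}\int_{-\infty}^0d\tau\,\delta Z(\tau)\,{\rm Im}\left[v'(\tau)v^*(0)\right]^2
=-\frac1{2Z}\int_0^\infty dx\,\sin x\;\delta Z\!\left(-\frac x{2\Omega}\right),
\ee
where a convergence factor $e^{-0x}$ is understood. A perturbation $\delta Z(E)$ is invariant under translations of $\tau$, so its effect on the vacuum can be computed in Euclidean time. Expanding $\int\frac{dE}{2\pi}[(Z+\delta Z)E^2+u^2k^6]^{-1}$ gives
\be\label{w2}
\frac{\delta{\cal P}}{\cal P}=-\frac1{2Z}\,\frac2\pi\int_{-\infty}^\infty\frac{x^2\,dx}{(1+x^2)^2}\,\delta Z(x\Omega).
\ee
The weights in (\ref{w1}) and (\ref{w2}) both integrate to one. The whole first-order correction is therefore cancelled by choosing
\be\label{L}
L(k)=b+\ln\frac{k^3}m-3\int_0^\infty dx\,\sin x\,\ln a\!\left(-\frac x{2\Omega}\right)+\frac2\pi\int_{-\infty}^\infty\frac{x^2\,dx}{(1+x^2)^2}\,F\!\left(\frac{x\Omega}{k^3}\right).
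\ee
The right-hand side depends on $L$ only through $Z$, and $|d\ln Z/dL|<1/L$, so this equation is solved by iteration. We arrive at
\be\label{spectrum}
{\cal P}(k)=\frac1{4\pi^2u}\,\sqrt{\frac{L(k)}{L(k)+A}}\;\left[1+O(L^{-2})\right].
\ee
For the earliest modes to leave the horizon $L\to\infty$, and we recover the scale-invariant, background-independent spectrum of \cite{source}. The departure from it, and all the dependence on the expansion history, are due to the anomaly. The fluctuations are Gaussian at $N=\infty$. Their bispectrum vanishes by parity, and their trispectrum is $O(1/N)$.

For a constant equation of state $-1<w<1$ one has $a^3\propto(\tau_\infty-\tau)^{-2/(1-w)}$, and a mode is frozen at $\tau=0$ if $\Omega\tau_\infty\ll1$. For such modes $\int_0^\infty\sin x\,\ln x\,dx=-\gamma_{\rm E}$ shows that (\ref{L}) samples the scale factor at $2\Omega|\tau|=e^{-\gamma_{\rm E}}$. Since $\Omega\propto k^3/\sqrt Z$, we get
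\be
\frac{dL}{d\ln k}=3-\frac6{1-w}=-\ell,\qquad \ell=3\,\frac{1+w}{1-w}>0,
\ee
up to relative corrections of order $1/L$. To the same accuracy, the tilt, its running $\alpha_s=dn_s/d\ln k$, and $\beta_s=d\alpha_s/d\ln k$ follow by differentiating (\ref{spectrum}). With $X=\ell/L$ and $Y=\ell/(L+A)$, they are
\be\label{tilt}
n_s-1=-\frac{X-Y}2,\qquad \alpha_s=-\frac{X^2-Y^2}2,\qquad \beta_s=-(X^3-Y^3).
\ee
Because $A=3\pi^2g^2$ is positive, $X>Y>0$ and the tilt is red for every value of the couplings. Shorter modes leave the horizon later, when the fermions are more polarizable and give $\phi$ more inertia. Moreover $X-Y=2(1-n_s)$ and $X+Y=-\alpha_s/(1-n_s)$. Inserting these in $X^3-Y^3=\frac14(X-Y)[3(X+Y)^2+(X-Y)^2]$, we obtain the consistency relations
\bea
\alpha_s&=&-2\left(1+\frac{2L}A\right)(1-n_s)^2\;<\;-2(1-n_s)^2,\label{cons1}\\
\beta_s&=&-\frac{3\alpha_s^2}{2(1-n_s)}-2(1-n_s)^3.\label{cons2}
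\eea
Neither the inequality (\ref{cons1}) nor the equality (\ref{cons2}) refers to the couplings or to $w$. Together with (\ref{spectrum}) they are our third result.

To compare with observations we assume, as in \cite{Mukohyama,Izumi}, that the frozen fluctuations of $\phi$ are later converted linearly into curvature perturbations, which affects only the amplitude. No tailored function of momentum is then needed. For a radiation background, $\ell=6$, the values $L=100$ and $A=500$ give $n_s=0.975$ and $\alpha_s=-1.75\times10^{-3}$. They correspond to $g\simeq4$ and a four-fermion coupling $3\pi^2/L\simeq0.3$ at horizon exit. By (\ref{cons1}), the running is always more than four times that of Starobinsky inflation, $-\frac12(1-n_s)^2$, at the same tilt. Planck finds $\alpha_s=-0.0045\pm0.0067$ \cite{Planck}. A recent nine-parameter fit to Planck, ACT, SPT and DESI data gives $n_s=0.9758\pm0.0064$ and $\alpha_s=0.0080\pm0.0064$ \cite{Cheslog}, which lies about $1.4\sigma$ above our bound. The model is therefore allowed at present, and a firm detection of positive running would exclude it for every constant $w$.

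We should be clear about what the calculation leaves open. We have solved the early phase and the condensed vacuum, but we have not followed the transition between them at $H\sim m$, or the domain walls it may produce. As with reheating after inflation, we assume that it does not disturb modes far outside the horizon. By (\ref{tilt}), the modes that exit during the transition lie within about $1/X<1/[2(1-n_s)]\simeq20$ e-folds in $k$ of the observed ones. A realistic history needs the relativistic regime to begin much later than this \cite{sky}. That requires either a very small $\kappa$, or building ${\cal O}$ from a second, more weakly coupled copy of the fermions, whose exponentially smaller scale then replaces $m$ in (\ref{c}). At finite $N$ further marginal operators are needed as counterterms, and we make no claim about their flow. Finally, the metric has not been quantized. We have not computed the gravity waves, nor explained why all particles should end up with the same limiting speed.

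In summary, an anomaly can play the role envisaged for it in \cite{source}. Starting from an action that contains no scale and ignores the expansion, the single term (\ref{anomaly}) generates a speed of light, raises the spectral dimension from 2 to 4, and couples matter to the scale factor. Before the condensate forms, the same term tilts the vacuum fluctuations to the red. The relations (\ref{cons1}) and (\ref{cons2}) turn this way of breaking conformal invariance into a hypothesis that measurements of the primordial spectrum can refute.

\end{document}
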